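\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}{\mathcal F}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\wE}{\widehat E}
\newcommand{\wV}{\widehat V}

\title{A test for the number of state variables of an It\^o process:\\ the kernel determinant approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank of the volatility matrix counts the Brownian motions that drive a continuous It\^o process. It does not count the state variables, of which one Brownian motion can drive arbitrarily many. We show how to read this second number, and the growth vector of Lie brackets behind it, from high frequency observations of a single path. We consider It\^o processes whose iterated coefficients are again It\^o processes, with no Markov or nondegeneracy assumption. We prove that the dimension spanned by the brackets is locally the least $m$ such that the path is a smooth function of time and $m$ factors. The Gaussian kernel determinant of $k$ consecutive observations decays like an integer power of the sampling step, and we compute this integer from the growth vector. A central limit theorem then gives tests for the number of state variables, for H\"ormander's condition and for the rank, all without random perturbation. A Brownian departure from the factor structure can be detected even when its size is an arbitrarily high power of the sampling step.
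\end{abstract}

\section{Introduction}

One of the first decisions in building a continuous time model is the choice of its dimension. Suppose that the $d$-dimensional process
\[
dX_t=b_t\,dt+\sigma_t\,dW_t
\]
is observed at the times $i\De_n$ in a fixed interval $[0,T]$, with $\De_n\to0$. Two different numbers can be called its dimension.

The first is the number of sources of noise, which is the maximal rank of $c_t=\sigma_t\sigma_t^*$. Its statistical study began with Jacod, Lejay and Talay \cite{JLT}. Jacod and Podolskij \cite{JP} obtained tests for each value of the rank, and their method was extended to noisy data in \cite{FP}. Optimal detection rates are due to Rei\ss\ and Winkelmann \cite{RW1,RW2}; see \cite{St} for the role of the drift.

The second is the number of state variables. By this we mean the least $m$ such that
\begin{equation}\label{factor}
X_t=g(t,u_t)
\end{equation}
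for a smooth function $g$ and an $m$-dimensional factor path $u$. It tells how many coordinates must be known in order to compute all the others. The two numbers often differ. The interest rate model of \cite{RS} has one Brownian motion and two state variables, and an integrated diffusion has rank zero and one state variable. For diffusions the second number is governed by Lie brackets. These also decide the existence of smooth densities \cite{Ho} and of finite dimensional realizations of term structure models \cite{BS,FT}.

Much less is known about inference on this structure. Work on hypoelliptic diffusions, such as \cite{DS,IBG}, takes it as given. The closest result we know is that of Ohashi and Simas \cite{OS}. They estimate the factor space of a term structure model under the assumption that an \emph{affine} realization exists, and they list tests for its existence among the central unsolved problems of the subject. To our knowledge there is no test, on a fixed time interval, for a nonlinear representation \eqref{factor} or for H\"ormander's condition.

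Our starting point is an obstacle met in \cite{JP}. When the rank is not full, determinants of increments of $X$ degenerate in a complicated way, and Jacod and Podolskij override the degeneracy by adding simulated noise. We replace the increments by their images under a nonlinear feature map of space and time. The degeneracy can then be described exactly, and it contains the missing information. Our main results are the following.
\begin{enumerate}
\item Commutators of stochastic derivatives define a growth vector $n_1(t)\le n_2(t)\le\cdots$ for processes which need not be Markov. Its first entry is the rank of $c_t$. Its limit is locally the least $m$ in \eqref{factor} (Theorem \ref{Tfactor}).
\item At almost every time, the kernel determinant of $k$ consecutive observations is of exact order $\De_n^{E_k}$. The integers $E_k$ are explicit, and they determine the growth vector (Theorem \ref{Texp}).
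\item The least value of $E_k$ on $[0,T]$ has a feasible estimator with rate $\sqrt{\De_n}$ (Theorem \ref{Tclt}). This gives tests for the number of state variables and, for every smooth diffusion, a consistent estimator of it (Theorem \ref{Ttest}).
\item For every $A$, some such determinant detects a Brownian perturbation of \eqref{factor} of size $\De_n^A$ (Theorem \ref{Tweak}). In the rank problem of \cite{RW1}, by contrast, there is a polynomial detection boundary.
\end{enumerate}

Several ideas are borrowed. The comparison of determinants at two frequencies comes from \cite{JP}. Kernel determinants of a fixed configuration shrinking to a point are studied under the name of the flat limit, see \cite{BU} and, for points on algebraic varieties, \cite{DB,UB}. Counting monomials by bracket weights is classical for vector fields \cite{RoS,Be}, and the related small time scaling of diffusions is studied in \cite{BA,FH}. Here the points are random, their anisotropy is unknown and nonlinear, and there are in general no vector fields.

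Section \ref{S2} introduces the model and the statistics. Section \ref{S3} contains the main theorems and the tests. Section \ref{S4} treats weak state variables and a limit to what can be tested. The proofs are in Section \ref{S5}.

\section{Model, assumptions and a kernel determinant}\label{S2}

\subsection{The setting and testing hypotheses}

Let $W=(W^1,\dots,W^q)$, $q\ge1$, be a Brownian motion on $(\Omega,\f,(\f_t)_{t\ge0},\PP)$, and put $W^0_t=t$. A \emph{word} is a finite sequence $I=(i_1,\dots,i_p)$ of letters from $\{0,\dots,q\}$. Its length is $|I|=p$. Its \emph{weight} $\|I\|$ is obtained by counting $2$ for each letter $0$ and $1$ for each other letter.

We call a process $Y$ \emph{smooth} if there are continuous semimartingales $Y^I$, one for each word, with $Y^\emptyset=Y$ and
\begin{equation}\label{smooth}
Y^I_t=Y^I_0+\sum_{i=0}^q\int_0^tY^{iI}_s\circ dW^i_s .
\end{equation}
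The integrals are Stratonovich integrals. The $Y^I$ are unique. We write $D_iY=Y^{(i)}$ and $D_I=D_{i_1}\cdots D_{i_p}$, so that $D_IY=Y^I$. A $C^\infty$ function of finitely many smooth processes is smooth, and each $D_i$ obeys the ordinary chain rule.

\medskip\noindent\textbf{Assumption (H$_\infty$):} The components of $X$ are smooth processes.

\medskip
This is Assumption (H) of \cite{JP} continued to all orders, and it is in force unless stated otherwise. It holds for every smooth function of time and a nonexploding diffusion with $C^\infty$ coefficients, whether or not that diffusion is observed. Leverage is arbitrary and no moments are required.

A \emph{bracket} is one of the $D_i$ or an iterated commutator of them. Its weight is the total weight of its letters. Every bracket is a derivation, and every bracket other than $D_0$ annihilates the process $t$. Set
\begin{equation}\label{flag}
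\mathcal D_j(t)=\operatorname{span}\{(PX)_t:\ P\ne D_0\text{ a bracket of weight}\le j\}\subset\R^d,
\end{equation}
\[
n_j(t)=\dim\mathcal D_j(t),\qquad m_t=\max_jn_j(t),\qquad n_0(t)=0.
\]
We call $(n_j(t))_{j\ge1}$ the \emph{growth vector}. We also encode it by the \emph{weights} $w(t)=(w_1\le\dots\le w_{m_t})$, among which $j$ appears $n_j(t)-n_{j-1}(t)$ times. The functions $n_j$ and $m$ are lower semicontinuous in $t$.

The vectors $D_1X,\dots,D_qX$ are the columns of $\sigma$, so $n_1(t)$ is the rank of $c_t$. If $X$ is a diffusion, $\mathcal D_j(t)$ is spanned by the usual Lie brackets of its space-time vector fields at $(t,X_t)$. In that case $m_t=d$ is the parabolic H\"ormander condition at this point. We put
\[
R_T=\max_{t\le T}n_1(t),\qquad M_T=\max_{t\le T}m_t .
\]
As in \cite{JP}, hypotheses are subsets of $\Omega$. Our main one is $\{M_T\le m\}$, against $\{M_T>m\}$.

\subsection{Kernel determinants}

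For $z_1,\dots,z_k\in\R^{1+d}$ let
\[
f_k(z_1,\dots,z_k)=\det\big(e^{-|z_a-z_b|^2/2}\big)_{a,b\le k}.
\]
This is positive when the points are distinct. It is the Gram determinant of the vectors $\Phi(z_b)$, where
\[
\Phi(z)=e^{-|z|^2/2}\big(z^\al/\sqrt{\al!}\big)_{\al\in\N^{1+d}}\in\ell^2 .
\]
By the Cauchy--Binet formula,
\begin{equation}\label{CB}
f_k=|\Phi(z_1)\wedge\dots\wedge\Phi(z_k)|^2
=e^{-\sum_b|z_b|^2}\sum_{\{\al^1,\dots,\al^k\}}\frac{\det(z_b^{\al^a})^2}{\al^1!\cdots\al^k!}.
\end{equation}

Suppose for motivation that one coordinate of the points has size $h$, that $m$ others have sizes $h^{w_1/2},\dots,h^{w_m/2}$, and that the rest vanish. The largest terms in \eqref{CB} then come from the $k$ largest monomials. This suggests the following definition. Given $w=(w_1,\dots,w_m)$, list the numbers
\[
2\al_0+w_1\al_1+\dots+w_m\al_m,\qquad\al\in\N^{1+m},
\]
in increasing order and with multiplicities as $o_1(w)\le o_2(w)\le\cdots$. Set
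\begin{equation}\label{Ek}
E_k(w)=o_1(w)+\dots+o_k(w),\qquad E^{(m)}_k=E_k(\underbrace{1,\dots,1}_{m}).
\end{equation}

We record some elementary properties. We have $E_k(w)\le k(k-1)$, and $E_k(w)$ is a nonincreasing function of $n_1,\dots,n_{2k-2}$. The number of $o_a(w)$ below $j$ grows like $j^{m+1}$, so
\begin{equation}\label{growth}
E_k(w)\asymp k^{1+1/(m+1)}\qquad(k\to\infty).
\end{equation}
Finally,
\[
\sum_ax^{o_a(w)}=\frac1{1-x^2}\prod_{j\ge1}(1-x^j)^{-(n_j-n_{j-1})}.
\]
Hence $n_1,\dots,n_j$ can be computed recursively from the $E_k(w)$ with $k\le\binom{j+d+1}{j}$.

\subsection{The test statistic}

Let $Z_t=(t,X_t)$ and
\[
F_k(t,h)=f_k(Z_{t+h},Z_{t+2h},\dots,Z_{t+kh}).
\]
Fix $k\ge2$. Put $t^n_i=2ik\De_n$ and $F^{n,\ka}_i=F_k(t^n_i,\ka\De_n)$ for $\ka=1,2$. With sums over $0\le i<[T/2k\De_n]$, we define
\begin{equation}\label{stat}
S^{n,\ka}=2k\De_n\sum_iF^{n,\ka}_i,\qquad
\wE^n_k=\log_2\frac{S^{n,2}}{S^{n,1}},\qquad
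\wV^n_k=\frac{\sum_i\big(2^{-\wE^n_k}F^{n,2}_i-F^{n,1}_i\big)^2}{\big(\log2\,\sum_iF^{n,1}_i\big)^2}.
\end{equation}
These are functions of the observations alone. They use only the mutual distances of nearby observations.

\section{The asymptotic results and tests}\label{S3}

\subsection{Brackets count state variables}

The first theorem is a pathwise form of the Frobenius theorem.

\begin{theo}\label{Tfactor}
The following statements hold for almost all $\omega$, simultaneously for all times, intervals and integers $m$.
\begin{itemize}
\item[(a)] Suppose that $m_t=m$ on a neighbourhood of $t_0>0$. Then there are $m$ coordinates $u=(X^{i_1},\dots,X^{i_m})$ of $X$ and a $C^\infty$ function $g:\R^{1+m}\to\R^d$ such that \eqref{factor} holds for all $t$ near $t_0$.
\item[(b)] Suppose that \eqref{factor} holds on an open interval, for some $C^\infty$ function $g:\R^{1+m}\to\R^d$ and some $\R^m$-valued path $u$ that is H\"older continuous of any positive order. Then $m_t\le m$ on that interval.
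\end{itemize}
In both parts, $g$ and $u$ may depend on the whole of $\omega$.
\end{theo}

Since $m_t$ is bounded, integer valued and lower semicontinuous, the times $t_0$ covered by (a) form a dense open set. Therefore \emph{$M_T$ is the least $m$ such that the path has an $m$-factor representation near each point of a dense subset of $[0,T]$}. The factors need not be Markov. A latent process which acts only on their volatility is not counted.

\subsection{The limiting results}

\begin{theo}\label{Texp}
There is a Lebesgue null set of times outside of which the following holds. For every $k$ and every sequence $t_n\in[t,t+\De_n]$, the variables
\[
\log F_k(t_n,\De_n)-E_k(w(t))\log\De_n
\]
are tight.
\end{theo}

In particular, for almost every $t$, the growth vector is a function of the path of $X$ and does not depend on the choice of $W$.

Now take for $t_n$ the first observation time after $t$, and round $\log F_k(t_n,\De_n)/\log\De_n$ to the nearest integer. Let $\widehat n_j(t)$ be computed from these estimates of the $E_k$, and set it to $0$ if they match no growth vector. Dominated convergence gives the following.

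\begin{cor}\label{Cspot}
For every $j$ we have $\int_0^T\PP(\widehat n_j(t)\ne n_j(t))\,dt\to0$.
\end{cor}

Thus the whole growth vector process can be recovered, however often it changes. The case $j=1$ is the rank process.

For tests we use the statistics \eqref{stat}. They estimate
\[
E^*_k=\min_{t\le T}E_k(w(t)).
\]

\begin{theo}\label{Tclt}
Let $k\ge2$. There are finite random variables $\Gamma>0$ and $V\ge0$ such that
\[
(\ka\De_n)^{-E^*_k}S^{n,\ka}\overset{\PP}\longrightarrow\Gamma\quad(\ka=1,2),\qquad
\wV^n_k/\De_n\overset{\PP}\longrightarrow V,
\]
and $\De_n^{-1/2}(\wE^n_k-E^*_k)$ converges stably in law to $\sqrt V\,\mathcal N$. Here $\mathcal N$ is standard normal and independent of $\f$. Moreover, $V>0$ almost surely on $\{E^*_k<k(k-1)\}$.
\end{theo}

\subsection{Tests for the rank and for the number of state variables}

Let $z_\al$ be the upper $\al$-quantile of $\mathcal N$. For an integer $e<k(k-1)$ consider the critical region
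\[
\mathcal C^n(k,e)=\Big\{\wE^n_k<e-z_\al\sqrt{\wV^n_k}\Big\}.
\]
By Theorem \ref{Tclt}, for every $B\in\f$ with $\PP(B)>0$,
\begin{equation}\label{level}
\PP(\mathcal C^n(k,e)\mid B)\longrightarrow
\begin{cases}0&\text{if }B\subset\{E^*_k>e\},\\ \al&\text{if }B\subset\{E^*_k=e\},\\ 1&\text{if }B\subset\{E^*_k<e\}.\end{cases}
\end{equation}

The number $E_{r+2}(w)$ is smaller than, equal to or larger than $r+2$ according as $n_1>r$, $n_1=r$ or $n_1<r$. So for $r\ge1$, the region $\mathcal C^n(r+2,r+2)$ is a consistent test of $\{R_T\le r\}$ with exact asymptotic level $\al$ on $\{R_T=r\}$. This recovers the one-sided rank test of \cite{JP} without simulated noise, under our stronger smoothness assumption.

Larger values of $k$ reveal more. The table shows the first orders in some examples. The second row is the model of \cite{RS},
\[
dx=(y-\lambda x)\,dt+s(x)\,dW,\qquad dy=(s(x)^2-2\lambda y)\,dt,
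\]
at points where $ss'\ne0$.
\[
\begin{array}{l|c|c|l|l}
&n_1&m&w&o_1,o_2,\dots\\\hline
\text{nondegenerate diffusion on a curve}&1&1&(1)&0,1,2,2,3,3,4,4\\
\text{one-shock interest rate model}&1&2&(1,3)&0,1,2,2,3,3,3,4\\
\text{nondegenerate diffusion on a surface}&2&2&(1,1)&0,1,1,2,2,2,2,3\\
\text{planar Brownian motion and its area}&2&3&(1,1,2)&0,1,1,2,2,2,2,2\\
\text{integrated Brownian motion}&0&1&(3)&0,2,3,4,5,6,6,7
\end{array}
\]
The first two rows have the same rank, and they are separated by $E_7$, which equals $15$ and $14$ respectively. The next two are separated by $E_8$.

In general, let $k(m,L)$ be the least $k$ such that $E_k(L,\dots,L)<E^{(m)}_k$, where $L$ is repeated $m+1$ times. It is finite by \eqref{growth}, and it does not depend on $d$.

\begin{theo}\label{Ttest}
\begin{itemize}
\item[(a)] Let $m,L\ge1$ and $k=k(m,L)$. The region $\mathcal C^n(k,E^{(m)}_k)$ has asymptotic level at most $\al$ on $\{M_T\le m\}$. It is consistent on $\{\max_{t\le T}n_L(t)>m\}$.
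\item[(b)] For all $m\ge0$, the event $\{\max_{t\le T}n_{L_m}(t)>m\}$ almost surely equals $\{M_T>m\}$ in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is a diffusion with $C^\infty$ coefficients, possibly time dependent, and $L_m=2m+4$;
\item[(ii)] $X$ is a smooth function of time and such a diffusion of dimension at most $N$, and $L_m=2N+2$.
\end{itemize}
\item[(c)] In either case, let $\widehat M_n$ be the least $m<d$ such that $\wE^n_k>E^{(m)}_k-\frac12$ for $k=k(m,L_m)$. Put $\widehat M_n=d$ if there is no such $m$. Then $\PP(\widehat M_n=M_T)\to1$.
\end{itemize}
\end{theo}

For a diffusion, the choice $m=d-1$ gives a consistent test of the null hypothesis that H\"ormander's condition fails along the whole path. No knowledge of the coefficients is needed. For a term structure, the theorem applies to any finite set of observed yields.

\begin{rem}
Our results concern exact observations of a continuous process, and we do not treat jumps or observation noise. The number $k(m,L)$ grows quickly, and the determinants are then very small. We make no claim about finite sample performance.
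\end{rem}

\section{Weak state variables and the limits of testing}\label{S4}

In \cite{RW1} the smallest additional eigenvalue of $c_t$ that a rank test can detect is a fixed power of $\De_n$. The factor structure is much more rigid.

\begin{theo}\label{Tweak}
Let $m<d$ and $A>0$. There is a $k$ such that the region $\mathcal B^n=\{S^{n,1}>\De_n^{E^{(m)}_k-1/2}\}$ has the following two properties.
\begin{itemize}
\item[(a)] Under (H$_\infty$), $\PP(\mathcal B^n\cap\{M_T\le m\})\to0$.
\item[(b)] Let $X$ be any continuous process, let $W'$ be an independent $d$-dimensional Brownian motion, and let $\De_n^A\le\ep_n\le1$. If the observed process is $X+\ep_nW'$, then $\PP(\mathcal B^n)\to1$.
\end{itemize}
\end{theo}

Every alternative in $\{M_T>m\}$ is detected by Theorem \ref{Ttest}(a) once $L$ is large enough, and part (b) of that theorem says how large for diffusions. Without some restriction of this kind, no single test is consistent.

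\begin{prop}\label{Pimp}
Let $d=1$. No sequence of tests has rejection probability tending to $0$ for all smooth $X$ with $M_T=0$ almost surely, and tending to $1$ for all smooth $X$ with $M_T=1$ almost surely.
\end{prop}

\section{Proofs}\label{S5}

Subsection \ref{P1} shows that at almost every time the stochastic derivatives act on a field of real numbers. In Subsection \ref{P2} this reduces the counting of orders to algebra. Subsection \ref{P3} proves that the leading term of the determinant does not vanish. The limit theorems follow in Subsection \ref{P4}, the factor representation in Subsection \ref{P5}, and the results of Section \ref{S4} in Subsection \ref{P6}.

\subsection{Taylor expansions and regular times}\label{P1}

All times range over a bounded interval. For a family of random variables $\xi$ and numbers $a$, we write $\xi=O(a)$ if the following holds. For each $\ep>0$ there is an event $\Omega_\ep$ of probability at least $1-\ep$, common to the whole family, such that $\|\xi1_{\Omega_\ep}\|_{L^p}\le C_{\ep,p}\,a$ for all finite $p$.

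Let $J_I(t,s)$ be the Stratonovich integral of $dW^{i_1}_{u_1}\cdots dW^{i_p}_{u_p}$ over $t<u_1<\dots<u_p<s$. For smooth $Y$ we have the stochastic Taylor formula (see \cite[Chapter 5]{KP})
\begin{equation}\label{taylor}
Y_s=\sum_{\|I\|\le j}(D_IY)_t\,J_I(t,s)+O\big((s-t)^{(j+1)/2}\big),\qquad t\le s.
\end{equation}
Indeed, iterating \eqref{smooth} leaves a finite sum of iterated It\^o integrals of weight larger than $j$, whose innermost integrands have the form $D_IY$. One stops these integrands when they become large and applies the Burkholder--Davis--Gundy inequality. The same argument applies to the $\ell^2$-valued process $\Phi(Z)$.

Let $\mathcal R$ be the $\mathbb Q$-algebra generated by the components of all the $D_IZ$. It is countable and stable under the $D_i$. We fix continuous versions and discard a null set so that all identities between its elements hold pathwise. Call $(\omega,t)$ \emph{regular} if, for all $Y\in\mathcal R$,
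\[
Y_t(\omega)=0\quad\Longrightarrow\quad(D_iY)_t(\omega)=0\ \text{ for }i=0,\dots,q.
\]

\begin{lem}\label{Lreg}
Almost every $(\omega,t)$ is regular.
\end{lem}

\begin{proof}
Fix a smooth $Y$. Continuity of translations in $L^1$, applied to the indicator of the zero set of $Y$, gives $\int\PP(Y_t=0\ne Y_{t+s})\,dt\to0$ as $s\downarrow0$. So if jointly measurable events $B_t\subset\{Y_t=0\}$ satisfy $\PP(B_t\cap\{Y_{t+s}=0\})\to0$ for each $t$, then $\PP(B_t)=0$ for almost all $t$.

First let $B_t$ be the event that $Y_t=0$ and $(D_iY)_t\ne0$ for some $i\ge1$. On this event $Y_{t+s}/\sqrt s$ has a nondegenerate conditionally Gaussian limit, by \eqref{taylor}. Hence $D_iY=0$ almost everywhere on $\{Y=0\}$ for $i\ge1$. Applying this to $D_iY$ gives the same conclusion for $D_jD_iY$ with $i,j\ge1$.

Next let $B_t$ be the event that $Y$ and all these derivatives vanish at $t$, while $(D_0Y)_t\ne0$. On it, $Y_{t+s}/s\to(D_0Y)_t$ in probability. So $B_t$ is again null for almost all $t$.
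\end{proof}

At a regular $(\omega,t)$, the kernel of the evaluation map $Y\mapsto Y_t(\omega)$ on $\mathcal R$ is stable under the $D_i$. Therefore the $D_i$, and with them all brackets, induce derivations of the subfield $\K\subset\R$ generated by the values $Y_t(\omega)$. We will use that vectors with entries in $\K$ have the same rank over $\K$ as over $\R$.

\subsection{Counting orders}\label{P2}

For any $(\omega,t)$ set
\[
\ell_I(t)=(D_I\Phi(Z))_t,\qquad L_j(t)=\operatorname{span}\{\ell_I(t):\|I\|\le j\},\qquad L_{-1}(t)=\{0\},
\]
\[
\bar o_a(t)=\min\{j:\dim L_j(t)\ge a\},\qquad\bar E_k(t)=\bar o_1(t)+\dots+\bar o_k(t).
\]
By the chain rule, $\ell_I(t)=p_I(\partial)\Phi(Z_t)$, where $p_I$ is a polynomial in $1+d$ variables of degree at most $|I|$.

Linear combinations of the coordinates of $\Phi$ realize every finite jet at every point. So the vectors $\partial^\al\Phi(z)$ are linearly independent, and $\dim L_j(t)$ is the dimension of the span of the $p_I$ with $\|I\|\le j$. For the word made of $p$ zeros, $p_I$ has degree exactly $p$. Hence $\bar E_k\le k(k-1)$. Also, $\bar E_k$ is upper semicontinuous in $t$.

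\begin{lem}\label{Lcount}
At a regular $(\omega,t)$ we have $\bar o_a(t)=o_a(w(t))$ for all $a$.
\end{lem}

\begin{proof}
For a bracket $Q$ let $v_Q=QZ\in\K^{1+d}$. Put $P_0=D_0$ and $w_0=2$. Choose brackets $P_1,\dots,P_m$ of weights $w_1,\dots,w_m$ such that, for each $j$, the vectors $P_aX$ with $1\le a\le n_j(t)$ form a basis of $\mathcal D_j(t)$. Then $v_{P_0},\dots,v_{P_m}$ are linearly independent, and every bracket $Q$ satisfies
\begin{equation}\label{span}
v_Q=\sum_{a:\,w_a\le\|Q\|}\lambda_av_{P_a}\qquad\text{for some }\lambda_a\in\K .
\end{equation}

On the polynomial ring $\K[\xi_0,\dots,\xi_d]$ define $\nabla_Q=Q+\langle v_Q,\xi\rangle$, where $Q$ acts on the coefficients and the second term acts by multiplication. Then
\begin{equation}\label{nabla}
[\nabla_P,\nabla_Q]=\nabla_{[P,Q]},\qquad
\nabla_Q(\lambda u)=\lambda\nabla_Qu+(Q\lambda)u\quad(\lambda\in\K),
\end{equation}
and the chain rule says that $p_I=\nabla_{D_{i_1}}\cdots\nabla_{D_{i_p}}1$.

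Let $\mathcal E_{j,p}$ be the $\K$-span of the products $\nabla_{Q_1}\cdots\nabla_{Q_{p'}}1$ with $p'\le p$ factors and total weight at most $j$. The union of these spaces over $p$ is the span of the $p_I$ with $\|I\|\le j$. Consider a product with $p$ factors, modulo $\mathcal E_{j,p-1}$. By the first identity in \eqref{nabla}, its factors may be permuted. By \eqref{span}, $\nabla_{Q_p}1=\sum_a\lambda_a\nabla_{P_a}1$. By the second identity in \eqref{nabla}, the $\lambda_a$ may be moved to the far left. So we can replace the factors one at a time by the $\nabla_{P_a}$, without increasing the weight.

By induction on $p$, the span of the $p_I$ with $\|I\|\le j$ is therefore spanned by the polynomials
\[
\nabla_{P_0}^{\al_0}\cdots\nabla_{P_m}^{\al_m}1,\qquad\textstyle\sum_aw_a\al_a\le j .
\]
Their parts of highest degree are the products $\prod_a\langle v_{P_a},\xi\rangle^{\al_a}$, which are linearly independent. So they form a basis.
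\end{proof}

\begin{lem}\label{Lmarkov}
Let $X$ be a diffusion with $C^\infty$ coefficients. At a regular $(\omega,t)$, if $j\ge2$ and $n_{j+2}(t)=n_j(t)$, then $m_t=n_j(t)$. Consequently, $m_t>m$ implies $n_{2m+4}(t)>m$.
\end{lem}

\begin{proof}
Keep the notation of the last proof. Let $\mathcal V$ be the span of the $v_{P_a}$ with $w_a\le j$. By hypothesis it contains $v_Q$ for every $Q$ of weight at most $j+2$. Suppose that $v_Q=\sum_a\lambda_av_{P_a}\in\mathcal V$. Since $D_iZ$ is a smooth function of $Z$, the chain rule gives $QD_iZ=\sum_a\lambda_aP_aD_iZ$. Therefore
\[
v_{[D_i,Q]}=D_iv_Q-QD_iZ=\sum_a(D_i\lambda_a)v_{P_a}+\sum_a\lambda_av_{[D_i,P_a]}\in\mathcal V.
\]
The brackets $[D_{i_1},[D_{i_2},\dots]]$ span all brackets, so the first claim follows by induction. For the second, note that $n_2,n_4,n_6,\dots$ increase strictly until they reach $m_t$.
\end{proof}

\subsection{The leading term does not vanish}\label{P3}

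\begin{lem}\label{Lrado}
Let $\mathcal V$ be an $N$-dimensional space of polynomials in $(s,x)\in\R\times\R^\nu$. Assume that its elements have degree at most $p$ in $s$, and that it contains $1,s,\dots,s^p$. Then for any distinct $s_1,\dots,s_{N'}$ with $N'\le N$, there are $x_1,\dots,x_{N'}$ such that the evaluations at the points $(s_b,x_b)$ are linearly independent on $\mathcal V$.
\end{lem}

\begin{proof}
Let $A_b\subset\mathcal V^*$ be the set of evaluations at the points with $s=s_b$. By Rado's theorem \cite{Ra}, the $A_b$ have linearly independent representatives provided that $\bigcup_{b\in B}A_b$ has rank at least $|B|$ for every set $B$ of indices. If $|B|\le p+1$, this follows by restricting to $1,s,\dots,s^p$. If $|B|>p$, an element of $\mathcal V$ that vanishes on all the hyperplanes $s=s_b$, $b\in B$, is zero. The rank is then $N\ge|B|$.
\end{proof}

We recall some standard facts about iterated integrals (see \cite{BA}). Consider the free associative algebra on letters $\mathsf x_0,\dots,\mathsf x_q$, truncated at a weight at least $k(k-1)+2$. Let $\mathfrak g$ be the Lie algebra generated by the letters, and let $G=\exp\mathfrak g$. For $g\in G$, write $g_I$ for the coefficient of the word $I$.

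The functions $g_I$ are linearly independent, because the span of $G$ is an algebra containing the letters. We use exponential coordinates $(s,x)$ on $G$, where $s$ is the coefficient of $\mathsf x_0$. In these coordinates $g_I$ is a polynomial of degree at most $\|I\|/2$ in $s$. Let $G_s$ denote the affine hyperplane on which the first coordinate equals $s$.

The series $\mathbf W_s=\sum_IJ_I(0,s)\mathsf x_I$ lies in $G_s$. It is a diffusion driven by the left invariant fields $\mathsf x_i$, with drift $\mathsf x_0$. The brackets other than $\mathsf x_0$ span the tangent spaces of the $G_s$. By H\"ormander's theorem \cite{Ho}, $\mathbf W_s$ therefore has a density on $G_s$ for $s>0$. Since $\mathbf W$ has independent group increments, for $0<s_1<\dots<s_k$ we obtain:
\begin{equation}\label{dens}
(\mathbf W_{s_1},\dots,\mathbf W_{s_k})\ \text{has a density on}\ G_{s_1}\times\dots\times G_{s_k}.
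\end{equation}
In particular, a nonzero polynomial on this product is almost surely nonzero at this random point.

For fixed $(\omega,t)$, define polynomials with values in the $k$th exterior power of $\ell^2$ by
\begin{equation}\label{Lambda}
\Lambda_l(t;g^1,\dots,g^k)=\sum_{\|I_1\|+\dots+\|I_k\|=l}g^1_{I_1}\cdots g^k_{I_k}\ \ell_{I_1}(t)\wedge\dots\wedge\ell_{I_k}(t).
\end{equation}

\begin{lem}\label{Llead}
Let $E=\bar E_k(t)$ and $0<s_1<\dots<s_k$.
\begin{itemize}
\item[(a)] $\Lambda_l(t;\cdot)=0$ for $l<E$.
\item[(b)] $\Lambda_E(t;\cdot)$ is not identically zero on $G_{s_1}\times\dots\times G_{s_k}$.
\item[(c)] If $E<k(k-1)$, then $|\Lambda_E(t;\cdot)|^2$ is not constant there.
\end{itemize}
\end{lem}

\begin{proof}
We drop $t$ from the notation.

(a) If $\ell_{I_1},\dots,\ell_{I_k}$ are linearly independent, then the $a$th smallest of their weights is at least $\bar o_a$.

(b) For $\phi\in L_j\ominus L_{j-1}$ put
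\[
\Psi_\phi(g)=\sum_{\|I\|=j}\langle\ell_I,\phi\rangle g_I .
\]
The map $\phi\mapsto\Psi_\phi$ is injective. Choose an orthonormal sequence $\phi_a\in L_{\bar o_a}\ominus L_{\bar o_a-1}$ whose first $\dim L_j$ terms span $L_j$, for each $j$, and write $\Psi_a=\Psi_{\phi_a}$. For $j\le\bar o_k$, the $\Psi_a$ with $\bar o_a\le j$ form a basis of a space $\mathcal V_j$ of polynomials of degree at most $[j/2]$ in $s$.

We claim that $s^p\in\mathcal V_j$ when $2p\le j$. Choose $\phi\in\ell^2$ such that $\langle\Phi(\cdot),\phi\rangle$ and $z\mapsto(z_0-t)^p$ have the same derivatives at $Z_t$ up to order $2p$. For $\|I\|\le2p$, the number $\langle\ell_I,\phi\rangle$ is then $p!$ if $I$ consists of $p$ zeros, and $0$ otherwise. So the projection $\phi'$ of $\phi$ on $L_{2p}$ is orthogonal to $L_{2p-1}$, and $\Psi_{\phi'}=s^p$.

Lemma \ref{Lrado} now shows that the matrix $(\Psi_a(g^b))$, with rows $\bar o_a\le j$ and columns $b\le k$, has rank $\min(\dim L_j,k)$ outside a proper algebraic subset of the product. Choose a point at which this holds for both $j=\bar o_k-1$ and $j=\bar o_k$. There, the rows with $\bar o_a<\bar o_k$ are independent. They can be completed by rows with $\bar o_a=\bar o_k$ to a nonsingular $k\times k$ matrix. Its row indices $a_1,\dots,a_k$ satisfy $\sum_c\bar o_{a_c}=E$.

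Since $\langle\ell_I,\phi_a\rangle=0$ whenever $\|I\|<\bar o_a$, expanding \eqref{Lambda} gives
\[
\langle\Lambda_E,\phi_{a_1}\wedge\dots\wedge\phi_{a_k}\rangle=\det\big(\Psi_{a_c}(g^b)\big)_{c,b\le k}\ne0 .
\]

(c) At the point $g^b=\exp(s_b\mathsf x_0)$, only words made of zeros contribute to \eqref{Lambda}. Any $k$ distinct such words have total weight at least $k(k-1)$. So $\Lambda_E$ vanishes at this point, and we conclude by (b).
\end{proof}

\subsection{Proof of Theorems \ref{Texp}, \ref{Tclt} and \ref{Ttest}}\label{P4}

Let $\mathbf W^{t,h}$ be the series $\mathbf W$ built from the Brownian motion $h^{-1/2}(W_{t+h\,\cdot}-W_t)$, which is independent of $\f_t$. Insert \eqref{taylor} for $\Phi(Z)$ into the exterior product in \eqref{CB}, and use Lemma \ref{Llead}(a). For any integer $E\le k(k-1)$ and bounded $s_1,\dots,s_k$ we obtain, on $\{\bar E_k(t)\ge E\}$,
\begin{equation}\label{expand}
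h^{-E}f_k(Z_{t+s_1h},\dots,Z_{t+s_kh})=|\Lambda_E|^2+2\sqrt h\,\langle\Lambda_E,\Lambda_{E+1}\rangle+O(h).
\end{equation}
Here the $\Lambda_l$ are evaluated at $(t;\mathbf W^{t,h}_{s_1},\dots,\mathbf W^{t,h}_{s_k})$.

\begin{proof}[Proof of Theorem \ref{Texp}]
By Lemmas \ref{Lreg} and \ref{Lcount}, for almost every $t$ we have almost surely $\bar E_k(t)=E_k(w(t))$ for all $k$. Fix such a $t$ and write $t_n=t+u_n\De_n$. It suffices to consider subsequences along which $u_n\to u\in[0,1]$.

On the $\f_t$-measurable event $\{\bar E_k(t)=E\}$, apply \eqref{expand} with $h=\De_n$ and $s_b=u_n+b$. It shows that $\De_n^{-E}F_k(t_n,\De_n)$ converges in law to
\[
|\Lambda_E(t;\mathbf W'_{u+1},\dots,\mathbf W'_{u+k})|^2,
\]
where $\mathbf W'$ is an independent copy of $\mathbf W$. This limit is almost surely positive, by Lemma \ref{Llead}(b) and \eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tclt}]
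The functions $\bar E_k(t)$ and $E_k(w(t))$ are integer valued and upper semicontinuous, and they agree almost everywhere. Each attains its minimum over $[0,T]$ on a relatively open set. Hence $E^*_k=\min_{t\le T}\bar E_k(t)$.

Fix $E$. On $\{E^*_k=E\}$, formula \eqref{expand} with $s_b=b$ reads
\begin{equation}\label{blocks}
(\ka\De_n)^{-E}F^{n,\ka}_i=\eta^\ka_i+\sqrt{\ka\De_n}\,\zeta^\ka_i+O(\De_n).
\end{equation}
The variables $\eta^\ka_i$ and $\zeta^\ka_i$ are defined on all of $\Omega$. They are polynomials in the rescaled iterated integrals over the block $[t^n_i,t^n_{i+1}]$. Their coefficients are the values at $t^n_i$ of finitely many continuous adapted processes, which we may assume bounded by localization. A change of sign of the Brownian motion multiplies $J_I$ by $(-1)^{\|I\|}$. So $\eta^\ka_i$ is an even functional of the Brownian increments on the block, and $\zeta^\ka_i$ is an odd one.

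Let $\Pi_t=|\Lambda_E(t;\cdot)|^2$. With the coefficients of $\Pi_t$ frozen, let $\gamma_t$ be the mean of $\Pi_t(\mathbf W^{0,1}_1,\dots,\mathbf W^{0,1}_k)$. Let $\theta_t$ be the second moment of
\begin{equation}\label{diff}
\Pi_t(\mathbf W^{0,2}_1,\dots,\mathbf W^{0,2}_k)-\Pi_t(\mathbf W^{0,1}_1,\dots,\mathbf W^{0,1}_k).
\end{equation}
Both processes are continuous. By Brownian scaling, $\eta^1_i$ and $\eta^2_i$ have the same conditional mean $\gamma_{t^n_i}$ given $\f_{t^n_i}$. Thus $\xi_i=\eta^2_i-\eta^1_i$ is a martingale difference with conditional variance $\theta_{t^n_i}$. By oddness, $\zeta^\ka_i$ is a martingale difference too. All moments are bounded, so in probability
\[
2k\De_n\sum_i\eta^\ka_i\to\Gamma:=\int_0^T\gamma_t\,dt,\qquad
2k\De_n\sum_i\xi_i^2\to\Theta:=\int_0^T\theta_t\,dt,\qquad
\De_n\sum_i\zeta^\ka_i\to0 .
\]

Since $\xi_i$ is even, it is conditionally uncorrelated with the increment of $W$ over its block. By martingale representation it is a stochastic integral with respect to $W$. So it is also conditionally uncorrelated with the increment of any bounded martingale orthogonal to $W$. These facts, with the bounded fourth moments, are the hypotheses of the stable limit theorem \cite[Theorem IX.7.28]{JS}. It gives
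\[
\sqrt{2k\De_n}\sum_i\xi_i\to\sqrt\Theta\,\mathcal N\qquad\text{stably in law.}
\]

Put $A^\ka=(\ka\De_n)^{-E}S^{n,\ka}$. On $\{E^*_k=E\}$, \eqref{blocks} now yields $A^\ka\to\Gamma$ in probability and $\De_n^{-1/2}(A^2-A^1)\to\sqrt{2k\Theta}\,\mathcal N$ stably. On this event $\bar E_k(t)=E$ on a set of times of positive measure. So $\Gamma>0$ by Lemma \ref{Llead}(b) and \eqref{dens}. As $\wE^n_k-E=\log_2(A^2/A^1)$, the delta method gives the central limit theorem, with
\[
V=\frac{2k\,\Theta}{(\Gamma\log2)^2}.
\]
The convergence of $\wV^n_k/\De_n$ follows from \eqref{blocks}, from $\wE^n_k\to E$, and from the limit of $2k\De_n\sum_i\xi_i^2$.

Finally, let $\bar E_k(t)=E<k(k-1)$. By Lemma \ref{Llead}(c), there is a largest $b$ such that $\Pi_t$ depends on its $b$th argument. Now $\mathbf W^{0,2}_b$ is the image of $\mathbf W_{2b}$ under an invertible dilation. So the first term in \eqref{diff} depends on $\mathbf W_{2b}$, and the second does not. The difference is a nonzero polynomial in $(\mathbf W_1,\dots,\mathbf W_{2k})$, and $\theta_t>0$ by \eqref{dens}. Hence $V>0$ on $\{E^*_k<k(k-1)\}$.
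\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttest}]
Let $m\ge0$ and $k=k(m,L)$. By the monotonicity of $E_k$,
\[
M_T\le m\ \Rightarrow\ E^*_k\ge E^{(m)}_k,\qquad
\max_{t\le T}n_L(t)>m\ \Rightarrow\ E^*_k\le E_k(L,\dots,L)<E^{(m)}_k .
\]
For $m\ge1$ we have $E^{(m)}_k<k(k-1)$, so (a) follows from \eqref{level}.

The set of times at which $m_t=M_T$ is relatively open, so it contains regular times. Case (i) of (b) thus follows from Lemma \ref{Lmarkov}. In case (ii), write $X=f(t,Y)$. The chain rule shows that $\mathcal D_j(t)$ is the image under $\partial_yf$ of the corresponding space for $Y$. By Lemma \ref{Lmarkov}, the latter is constant for $j\ge2N+2$ at almost every time. This proves (b).

Part (c) follows from (b), the two implications above, and $\wE^n_k\to E^*_k$.
\end{proof}

\subsection{Proof of Theorem \ref{Tfactor}}\label{P5}

\noindent\textbf{Part (a).} Fix $m$, brackets $P_0=D_0,P_1,\dots,P_m$, a vector $U=(t,X^{i_1},\dots,X^{i_m})$ and a rational $\rho>0$. Let $\delta=\det(P_aU^b)_{0\le a,b\le m}$. There are countably many such choices. Under the hypothesis of (a), one of them satisfies $|\delta_t|\ge\rho$ and $m_t=m$ on an open interval $\mathcal J$ containing $t_0$. So it suffices to treat one choice.

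\medskip\noindent\textbf{1) Formal derivatives.}
Inverting the matrix $(P_aU^b)$ gives linear combinations $\dd_0,\dots,\dd_m$ of the $P_a$, with coefficients in $\mathcal R[1/\delta]$, such that $\dd_bU^c=1_{\{b=c\}}$. For $\al\in\N^{1+m}$ let
\[
X^{(\al)}=\dd_0^{\al_0}\cdots\dd_m^{\al_m}X .
\]
We turn these into smooth processes by replacing $1/\delta$ with $\psi(\delta)$, where $\psi$ is $C^\infty$ and $\psi(x)=1/x$ for $|x|\ge\rho/2$. This changes neither their values nor their derivatives where $|\delta|\ge\rho$. With $1_b$ the $b$th unit multi-index, put
\[
H_{i,\al}=D_iX^{(\al)}-\sum_bX^{(\al+1_b)}D_iU^b .
\]
Let $B_t\in\f_t$ be the event that all $D_IH_{i,\al}$ vanish at time $t$.

We claim that $\omega\in B_t$ whenever $(\omega,t)$ is regular, $m_t=m$ and $|\delta_t|\ge\rho$. We work in the field $\K$. Let $\mathfrak D$ be the $\K$-span of the brackets, which is closed under commutators, and let $\mathfrak D_0=\{D\in\mathfrak D:DU=0\}$. The space $\mathfrak DZ$ has dimension $1+m$. Since $\delta\ne0$, it projects onto $\mathfrak DU=\K^{1+m}$, and hence does so injectively. So the components of $X$ belong to
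\[
\K_0=\{y\in\K:\ Dy=0\text{ for all }D\in\mathfrak D_0\}.
\]
For $D\in\mathfrak D_0$, each of the derivations
\[
[\dd_b,D],\qquad[\dd_b,\dd_c],\qquad D_i-\sum_b(D_iU^b)\,\dd_b
\]
annihilates $U$, and so lies in $\mathfrak D_0$. The first shows that $\dd_b\K_0\subset\K_0$. The second shows that the $\dd_b$ commute on $\K_0$. The third then gives $H_{i,\al}=0$ in $\K$, and therefore $D_IH_{i,\al}=0$ for all $I$. This proves the claim.

Regular times are dense and the $D_IH_{i,\al}$ are continuous. Hence $\omega\in B_t$ for every $t\in\mathcal J$.

\medskip\noindent\textbf{2) Moments of the remainders.}
For $|\al|\le N$ put $\nu=N+1-|\al|$ and
\[
R^\al_N(t,s)=X^{(\al)}_s-\sum_{|\be|\le N-|\al|}X^{(\al+\be)}_t\,\frac{(U_s-U_t)^\be}{\be!}.
\]
Fix $t$ and regard this as a process in $s\ge t$. It vanishes at $s=t$. For $|\al|<N$, the chain rule gives
\[
D_iR^\al_N=\sum_bR^{\al+1_b}_ND_iU^b+H_{i,\al}.
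\]
By induction on $|I|$, on $B_t$ all derivatives $D_IR^\al_N$ with $|I|<\nu$ vanish at $s=t$. Now $R^\al_N(t,\cdot)$ is a linear combination of smooth processes, with coefficients that are values at $t$ of continuous adapted processes. So \eqref{taylor} yields
\[
R^\al_N(t,s)\,1_{B_t}=O\big((s-t)^{\nu/2}\big),\qquad t\le s.
\]

\medskip\noindent\textbf{3) Pathwise bounds.}
Consider the pairs $0\le s-t\le2^{1-l}$ on the grid of mesh $2^{-l\nu}$. There are at most $C2^{2l\nu}$ of them. By Markov's inequality with exponent $18$ and the Borel--Cantelli lemma, almost surely
\[
|R^\al_N(t,s)|\,1_{B_t}\le2^{-l\nu/3}
\]
for all these pairs, once $l$ is large.

Smooth processes are H\"older continuous of order $1/3$, so $R^\al_N$ is too, jointly in $(t,s)$. Given $2^{-l-1}<s-t\le2^{-l}$, round $t$ and $s$ up to the grid. This changes $R^\al_N$ by at most $C(\omega)2^{-l\nu/3}$. Hence, on a compact neighbourhood $\mathcal J'\subset\mathcal J$ of $t_0$,
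\begin{equation}\label{whit}
|R^\al_N(t,s)|\le C(\omega)\,|s-t|^{(N+1-|\al|)/3}
\end{equation}
for $t\le s$. Expanding the difference of the two Taylor polynomials at the other point gives
\[
R^\al_N(s,t)=-\sum_{|\be|\le N-|\al|}R^{\al+\be}_N(t,s)\,\frac{(U_t-U_s)^\be}{\be!}.
\]
So \eqref{whit} holds for both orders of $s$ and $t$.

\medskip\noindent\textbf{4) Extension.}
Time is a coordinate of $U$. So $U$ is injective and $|s-t|\le|U_s-U_t|$. Given $p$, apply \eqref{whit} with $N=3p+2$. For $|\al|\le p$ and $s,t\in\mathcal J'$ we obtain
\[
|R^\al_p(t,s)|\le C(\omega)\,|U_s-U_t|^{p+1-|\al|}.
\]
These bounds, for all $p$, are the hypotheses of Whitney's $C^\infty$ extension theorem \cite{Wh} on the compact set $U(\mathcal J')$. It provides $g\in C^\infty$ with $\partial^\al g(U_t)=X^{(\al)}_t$ for all $\al$. The case $\al=0$ is (a).

\medskip\noindent\textbf{Part (b).}
Choose a countable dense set $\mathcal T$ of times at which Theorem \ref{Texp} holds. For each $t\in\mathcal T$ and each $k$, there is a sequence $h_l\to0$ along which $\log F_k(t,h_l)/\log h_l\to E_k(w(t))$ almost surely. Fix $\omega$ for which all these limits hold.

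Suppose that \eqref{factor} holds near $t\in\mathcal T$, with $u$ H\"older continuous of order $\eta\in(0,1]$. The map $y\mapsto\Phi(y_0,g(y))$ is smooth on $\R^{1+m}$. The points $(t+bh,u_{t+bh})$, $b\le k$, lie within $Ch^\eta$ of $(t,u_t)$. Expand the map at $(t,u_t)$ to high order and insert the result in the exterior product in \eqref{CB}. Only terms with $k$ distinct multi-indices survive. Therefore
\[
F_k(t,h)\le C_k\,h^{2\eta\tau_k},
\]
where $\tau_k\asymp k^{1+1/(m+1)}$ is the sum of the $k$ smallest values of $|\al|$ over $\al\in\N^{1+m}$. It follows that $E_k(w(t))\ge2\eta\tau_k$ for all $k$. By \eqref{growth} this forces $m_t\le m$. Lower semicontinuity extends the inequality from $\mathcal T$ to the whole interval. \qed

\subsection{Proof of Theorem \ref{Tweak} and Proposition \ref{Pimp}}\label{P6}

\begin{proof}[Proof of Theorem \ref{Tweak}]
Part (a) holds for every $k\ge2$. Indeed, $E^*_k\ge E^{(m)}_k$ on $\{M_T\le m\}$, and Theorem \ref{Tclt} applies.

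For (b), consider the monomials $s^ax^\be$ in $(s,x)\in\R\times\R^{m+1}$ with $2a+|\be|\le j$. Let $k$ be their number. The sum of $2a+|\be|$ over them is $E^{(m+1)}_k$. By \eqref{growth} we can take $j$ so large that
\begin{equation}\label{choice}
1+(1+2A)E^{(m+1)}_k<E^{(m)}_k-\tfrac12 .
\end{equation}
Let $\pi(x_1,\dots,x_k)$ be the determinant of these monomials at the points $(b,x_b)$. It is a homogeneous polynomial of some degree $B\le E^{(m+1)}_k$. By Lemma \ref{Lrado} it is not zero.

Keep only the first block in $S^{n,1}$, and only the corresponding term in \eqref{CB}. This gives
\[
S^{n,1}\ge c(\omega)\,\De_n^{1+E^{(m+1)}_k}\ep_n^{2B}\,\pi(y^n+\chi^n)^2,
\]
with $c(\omega)>0$ independent of $n$. Here $y^n_b$ and $\chi^n_b$ are the first $m+1$ coordinates of $X_{b\De_n}/(\ep_n\sqrt{\De_n})$ and $W'_{b\De_n}/\sqrt{\De_n}$. The vector $\chi^n$ is independent of $y^n$ and has a fixed nondegenerate Gaussian law.

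For every $y$, the part of highest degree of $\pi(y+\cdot)$ is $\pi$. All norms on the polynomials of degree at most $B$ are equivalent. So the $L^2$ norm of $\pi(y+\chi^n)$ is bounded below uniformly in $y$. The Carbery--Wright inequality \cite{CW} states that a nonzero polynomial $\xi$ of degree at most $B$ in a Gaussian vector satisfies
\[
\PP(|\xi|\le\eta\|\xi\|_{L^2})\le C_B\,\eta^{1/B}.
\]
Hence $1/\pi(y^n+\chi^n)^2$ is tight. Since $\ep_n^{2B}\ge\De_n^{2AE^{(m+1)}_k}$, the claim follows from \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pimp}]
Suppose that such tests exist. Let $\xi_t=\sum_{a\ge0}\xi_at^a/a!$, where the $\xi_a$ are independent standard normal $\f_0$-measurable variables. For a continuous function $f$, let $p_n(f)$ be the rejection probability when $X=f+\xi$. The sampled values of $\xi$ form a nondegenerate Gaussian vector, so $p_n$ is continuous for the uniform norm.

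If $f\in C^\infty[0,T]$, then $M_T=0$, and so $p_n(f)\to0$. By Baire's theorem in the Fr\'echet space $C^\infty[0,T]$, there are $f_0$, $j$, $\rho>0$ and $N$ such that $p_n(f)\le1/3$ whenever $n\ge N$ and $\|f-f_0\|_{C^j}<\rho$. By approximation, this remains true for $f\in C^j$.

Let $Y$ be the $j$-fold integral of $W^1$. The process $X=f_0+\xi+\ep Y$ is smooth, and $M_T=1$. For $n\ge N$ its rejection probability is at most $1/3+\PP(\ep\|Y\|_{C^j}\ge\rho)$. This is less than $2/3$ when $\ep$ is small, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BU} S. Barthelm\'e and K. Usevich (2021). Spectral properties of kernel matrices in the flat limit. \emph{SIAM J. Matrix Anal. Appl.} 42; arXiv:1910.14067.
\bibitem{Be} A. Bella\"iche (1996). The tangent space in sub-Riemannian geometry. In \emph{Sub-Riemannian Geometry}, Birkh\"auser, 1--78.
\bibitem{BA} G. Ben Arous (1989). Flots et s\'eries de Taylor stochastiques. \emph{Probab. Theory Related Fields} 81, 29--77.
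\bibitem{BS} T. Bj\"ork and L. Svensson (2001). On the existence of finite-dimensional realizations for nonlinear forward rate models. \emph{Math. Finance} 11, 205--243.
\bibitem{CW} A. Carbery and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 233--248.
\bibitem{DB} N. Diab and D. Batenkov (2024). Spectral properties of infinitely smooth kernel matrices in the single cluster limit, with applications to multivariate super-resolution. arXiv:2407.10600.
\bibitem{DS} S. Ditlevsen and A. Samson (2017). Hypoelliptic diffusions: discretization, filtering and inference from complete and partial observations. arXiv:1707.04235.
\bibitem{FT} D. Filipovi\'c and J. Teichmann (2003). Existence of invariant manifolds for stochastic equations in infinite dimension. \emph{J. Funct. Anal.} 197, 398--432.
\bibitem{FP} T. Fissler and M. Podolskij (2017). Testing the maximal rank of the volatility process for continuous diffusions observed with noise. \emph{Bernoulli} 23; arXiv:1410.6698.
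\bibitem{FH} J. F\"oldes and D. P. Herzog (2024). Small-time asymptotics for hypoelliptic diffusions. arXiv:2412.11323.
\bibitem{Ho} L. H\"ormander (1967). Hypoelliptic second order differential equations. \emph{Acta Math.} 119, 147--171.
\bibitem{IBG} Y. Iguchi, A. Beskos and M. Graham (2023). Parameter inference for degenerate diffusion processes. arXiv:2307.16485.
\bibitem{JLT} J. Jacod, A. Lejay and D. Talay (2008). Estimation of the Brownian dimension of a continuous It\^o process. \emph{Bernoulli} 14, 469--498.
\bibitem{JP} J. Jacod and M. Podolskij (2013). A test for the rank of the volatility process: the random perturbation approach. \emph{Ann. Statist.} 41, 2391--2427.
\bibitem{JS} J. Jacod and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem{KP} P. E. Kloeden and E. Platen (1992). \emph{Numerical Solution of Stochastic Differential Equations}. Springer.
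\bibitem{OS} A. Ohashi and A. B. Simas (2015). Principal component analysis for semimartingales and stochastic PDE. arXiv:1503.05909.
\bibitem{Ra} R. Rado (1942). A theorem on independence relations. \emph{Quart. J. Math.} 13, 83--89.
\bibitem{RW1} M. Rei\ss\ and L. Winkelmann (2023). Inference on the maximal rank of time-varying covariance matrices using high-frequency data. \emph{Ann. Statist.} 51; arXiv:2110.00363.
\bibitem{RW2} M. Rei\ss\ and L. Winkelmann (2026). Rank tests for time-varying covariance matrices observed under noise. arXiv:2601.08353.
\bibitem{RS} P. Ritchken and L. Sankarasubramanian (1995). Volatility structures of forward rates and the dynamics of the term structure. \emph{Math. Finance} 5, 55--72.
\bibitem{RoS} L. P. Rothschild and E. M. Stein (1976). Hypoelliptic differential operators and nilpotent groups. \emph{Acta Math.} 137, 247--320.
\bibitem{St} J. Steck (2026). Testing the rank of the spot covariance matrix of a multidimensional It\^o semi-martingale. arXiv:2607.15945.
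\bibitem{UB} K. Usevich and S. Barthelm\'e (2024). Computing asymptotic eigenvectors and eigenvalues of perturbed symmetric matrices. arXiv:2407.17047.
\bibitem{Wh} H. Whitney (1934). Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.} 36, 63--89.
\end{thebibliography}

\end{document}
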